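\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nd}{\bar d}
\newcommand{\be}{\bar e}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\mex}{mex}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title{A localized approach to exact generalized Tur\'an numbers of stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirsch and Nir determined $\ex(n,H,K_{1,r})$ asymptotically for every graph $H$ with a dominating vertex. We determine it exactly, for all $n$ and $r$, whenever $H$ also has minimum degree at least two. If $n=ar+b$ with $0\le b<r$, then $aK_r\cup K_b$ is extremal, and we find all extremal graphs. This extends Chase's theorem, formerly the Gan--Loh--Sudakov conjecture, from cliques to a class containing all books, wheels and friendship graphs. The class is best possible: for every other connected graph $H$ with an edge, $aK_r\cup K_b$ fails to be extremal for some $n$ and $r$. The proof rests on a tight bound for a sum of local vertex weights.
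\end{abstract}

\section{Introduction}

The generalized Tur\'an number $\ex(n,H,F)$ of Alon and Shikhelman~\cite{AS16} is the largest number $\cN(H,G)$ of copies of $H$ in an $F$-free graph $G$ on $n$ vertices. Forbidding the star $S_r=K_{1,r}$ amounts to bounding the maximum degree by $r-1$. Wood~\cite{W07} counted cliques under this condition. Kirsch and Nir treated a much larger class of graphs by weighting each copy of $H$ according to the degrees of its dominating vertices.

\begin{thm*}[Kirsch and Nir~{\cite[Theorem 5.6(i)]{KN}}]
If $H$ has a dominating vertex, then
\[ \ex(n,H,S_r)=(1-o(1))\,\cN\bigl(H,\lfloor n/r\rfloor K_r\bigr). \]
\end{thm*}

Their upper bound is $\frac nr\cN(H,K_r)$. It is attained when $r$ divides $n$, but it credits each leftover vertex with as many copies as a vertex of a full $K_r$. Accounting for the leftover vertices is difficult already for cliques. Gan, Loh and Sudakov~\cite{GLS} conjectured the answer in that case and reduced their conjecture to triangles. Chase then proved it, and Chao and Dong~\cite{CD} gave a proof that treats all clique sizes at once.

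\begin{thm*}[Chase~\cite{Chase}]
Let $t\ge3$ and $n=ar+b$ with $0\le b<r$. Then
\[ \ex(n,K_t,S_r)=a\binom rt+\binom bt. \]
For $t=3\le r$, the only extremal graph is $aK_r\cup K_b$ if $b\ge3$. If $b\le2$, the extremal graphs are the disjoint unions of $aK_r$ with a graph on $b$ vertices.
\end{thm*}

Later results for general $H$ concern the number of copies per vertex. Kirsch~\cite{K25} added a bound on the clique number, and Lippner and Ortiz San Miguel~\cite{LO} studied regular host graphs of large degree. Other problems of Gan--Loh--Sudakov type appear in~\cite{CJK}. Our main theorem makes the theorem of Kirsch and Nir exact, with no assumption that $n$ or $r$ is large.

\begin{thm}\label{thm:main}
Let $H$ be a graph on $t$ vertices with a dominating vertex and minimum degree at least two. Let $n=ar+b$ with $0\le b<r$. Then
\[ \ex(n,H,S_r)=\cN(H,aK_r\cup K_b). \]
Suppose that $r\ge t$. If $b\ge t$, then $aK_r\cup K_b$ is the only extremal graph. If $b<t$, then the extremal graphs are the disjoint unions of $aK_r$ with a graph on $b$ vertices.
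\end{thm}

In particular, the theorem applies to every graph on at least three vertices with two dominating vertices. Neither hypothesis on $H$ can be weakened among connected graphs.

\begin{thm}\label{thm:char}
Let $H$ be a connected graph with at least one edge. Then $\ex(ar+b,H,S_r)=\cN(H,aK_r\cup K_b)$ for all $a\ge0$ and $0\le b<r$ if and only if $H$ has a dominating vertex and minimum degree at least two.
\end{thm}

Our argument has the following framework. As in~\cite{KN,W07}, we count copies of $H$ inside the neighborhood of a dominating vertex, and as in~\cite{GLS}, we reduce the problem to triangles. The triangle case of Chase's theorem is the only external result that we use. Each step of the reduction gives every vertex a weight that depends only on its neighborhood. The weight is $1$ on the vertices of $K_r$ and $0$ on those of $K_b$, and we must show that the total weight is at most $ar$. Like Chase, we set aside closed neighborhoods one at a time. However, we keep all weights as computed in the original graph, apart from a penalty for sharing neighbors with an earlier choice. The $a+1$ closed neighborhoods that we choose cannot all be disjoint and of full size, and this forces their centers to lose a total weight of about one.

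Section~\ref{sec:prelim} defines the weights and states the bound on their sum. Section~\ref{sec:greedy} reduces that bound to two inequalities about a single neighborhood, and Section~\ref{sec:local} proves those inequalities. We deduce Theorems~\ref{thm:main} and~\ref{thm:char} in Section~\ref{sec:exact} and list open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $x_+=\max\{x,0\}$. The number of injective homomorphisms from $H$ to $G$ is $\inj(H,G)$, which equals $\cN(H,G)$ times the number of automorphisms of $H$. A \emph{star forest} is a graph whose components are stars with at least one edge. Each of its stars has a designated center, even if the star is a single edge.

Until Section~\ref{sec:exact}, $G$ is an $S_r$-free graph on $n=ar+b$ vertices, where $r\ge3$ and $1\le b<r$. We put
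\[ \Delta=r-1,\qquad D=r-2,\qquad s=r-b. \]
The \emph{link} $F_x$ of a vertex $x$ is the graph $G[N(x)]$ together with $\Delta-d_G(x)$ new isolated vertices. We call the new vertices \emph{dummies} and the others \emph{real}. Every link has $\Delta$ vertices, and $F_x$ is complete exactly when $x$ lies in a component $K_r$.

In a link $F$, let $\nd(u)=D-d_F(u)$ be the number of non-neighbors of $u$ other than itself, and let $\nd_O(u)$ be the number of these in a set $O$. Let $\be$ be the number of non-edges of $F$, and let $\be(O)$ be the number that meet $O$. Finally, $\kappa$ and $\kappa_O$ denote the numbers of dummies in $F$ and in $O$.

\subsection{The weight function}

Let $J$ be a star forest on $m$ vertices, where $3\le m\le b$. If $J$ is not a matching, obtain $J^-$ by deleting a leaf from a largest star, which we call the \emph{main star}. If $J$ is a matching, obtain $J^-$ by deleting a component.

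Take $\Delta$ \emph{positions}, namely the vertices of $J^-$ and $R=\Delta-|V(J^-)|$ \emph{spare} positions. An \emph{arrangement} of a link $F$ is a bijection from the positions to $V(F)$. It is \emph{successful} if it maps every edge of $J^-$ to an edge of $F$.

\begin{defn}\label{def:weight}
If $J$ is not a matching, so that $R=r-m$, let $\nu$ be the number of vertices in spare positions that are not adjacent to the vertex at the center of the main star, and let $M=s$. If $J$ is a matching, so that $R=r-m+1$, let $\nu$ be the number of non-edges among the vertices in spare positions, and let
\[ M=\binom R2-\binom{R-s}2=s\Bigl(R-\frac{s+1}2\Bigr). \]
Put $Z=1-\nu/M$ for a successful arrangement and $Z=0$ otherwise. The \emph{weight} $w(F)$ is the expectation of $Z$ for a uniformly random arrangement.
\end{defn}

We have $w(F)\le1$, with equality exactly when $F$ is complete. The following localized inequality is proved in Sections~\ref{sec:greedy} and~\ref{sec:local}.

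\begin{thm}\label{thm:local}
For every star forest $J$ on $m$ vertices with $3\le m\le b$,
\[ \sum_{x\in V(G)}w(F_x)\le ar. \]
The inequality is strict if $a\ge1$ and no component of $G$ is $K_r$.
\end{thm}

\section{Bounding Sums of Weights}\label{sec:greedy}

\subsection{A greedy selection}

\begin{lem}\label{lem:greedy}
Suppose that each vertex $x$ of $G$ has a real weight $w(x)$, a loss $\tau(x)\ge0$ and a cost $c(x)$. Suppose also that there are penalties $\pi(x,z)\ge0$, for $z\notin N[x]$, with $\sum_z\pi(x,z)\le c(x)$. Assume the following.
\begin{enumerate}
\item[\rm(A)] If $x_1,\dots,x_{a+1}$ are distinct and pairwise nonadjacent, then
$\sum_i\tau(x_i)\ge1-\sum_{i<j}\pi(x_i,x_j)$.
\item[\rm(B)] Every vertex $x$ satisfies $w(x)\le1-\tau(x)$.
\item[\rm(C)] If $w(x)\ge r/(r+b)$, then $r(1-w(x))\ge b\tau(x)+c(x)$.
\end{enumerate}
Then $\sum_xw(x)\le ar$. If $a\ge1$ and the conclusion of {\rm(C)} is strict whenever it applies, then $\sum_xw(x)<ar$.
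\end{lem}

\begin{proof}
Start with $U_1=V(G)$ and $w_1=w$. For $i=1,\dots,a+1$, choose $x_i\in U_i$ maximizing $w_i$, and put $\alpha_i=w_i(x_i)$. If $i\le a$, obtain $U_{i+1}$ from $U_i$ by removing $r$ vertices that include $N[x_i]\cap U_i$, and put $w_{i+1}(z)=w_i(z)-\pi(x_i,z)$ for $z\in U_{i+1}$. The chosen vertices are distinct and pairwise nonadjacent, and $|U_{a+1}|=b$. For $i\le a$,
\begin{equation}\label{eq:round}
\sum_{z\in U_i}w_i(z)\le r\alpha_i+c(x_i)+\sum_{z\in U_{i+1}}w_{i+1}(z).
\end{equation}
Also $\alpha_i=w(x_i)-P_i$, where $P_i=\sum_{j<i}\pi(x_j,x_i)\ge0$.

Suppose first that $\alpha_i<r/(r+b)$ for some $i\le a$, and take the least such $i$. For $j<i$, condition (C) gives $r\alpha_j+c(x_j)\le r$. By \eqref{eq:round},
\[ \sum_xw(x)\le(i-1)r+|U_i|\alpha_i<(i-1)r+\bigl((a-i+1)r+b\bigr)\frac r{r+b}\le ar. \]

Otherwise (C) applies to $x_1,\dots,x_a$. By (B) and (A),
\[ \alpha_{a+1}\le1-\tau(x_{a+1})-P_{a+1}\le\sum_{i\le a}\bigl(\tau(x_i)+P_i\bigr). \]
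Therefore
\[ \sum_xw(x)\le\sum_{i\le a}\bigl(r\alpha_i+c(x_i)\bigr)+b\alpha_{a+1}
\le\sum_{i\le a}\bigl(rw(x_i)+b\tau(x_i)+c(x_i)-sP_i\bigr)\le ar. \]
The last inequality is strict under the additional hypothesis.
\end{proof}

\subsection{Two systems of losses}

We use two choices of losses, penalties and costs. In each we define $\tau(O)$ for every set $O\subseteq V(F_x)$ of size at most $s$, and $\tau(x)$ is the maximum of $\tau(O)$ over the sets of size exactly $s$.

\begin{defn}[System I]
For each $x$, fix a function $Y=Y_x\colon V(F_x)\to[0,1]$, and write $Y(S)=\sum_{v\in S}Y(v)$. Let $\ell(u)=D-Y(N_{F_x}(u))$ if $u$ is real, and let $\ell(u)=\Delta$ if $u$ is a dummy. Put
\[ \tau(O)=\frac1{s\Delta}\sum_{u\in O}\ell(u),\qquad
\pi(x,z)=\frac{Y(N(x)\cap N(z))}{\Delta},\qquad
c(x)=\frac1\Delta\sum_{v\text{ real}}Y(v)\nd(v). \]
\end{defn}

\begin{defn}[System II]
For $u\in O$, let $\ell(u)=\nd(u)-\frac12\nd_O(u)$ if $u$ is real, and let $\ell(u)=r$ if $u$ is a dummy. Put
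\[ \tau(O)=\frac1{sr}\sum_{u\in O}\ell(u),\qquad
\pi(x,z)=\frac{|N(x)\cap N(z)|}{r},\qquad
c(x)=\frac1r\sum_{v\text{ real}}\nd(v). \]
\end{defn}

A real vertex $v$ of $F_x$ has at most $\nd(v)$ neighbors in $G$ outside $N[x]$. Hence $\sum_z\pi(x,z)\le c(x)$ in both systems. Moreover, $\tau(O)$ does not decrease when a vertex $v$ is added to $O$. This is clear in System I. In System II the old terms $\ell(u)$ fall by at most $\frac12\nd_O(v)$ in total, and the new term is at least this large.

\begin{lem}\label{lem:overlap}
Both systems satisfy condition {\rm(A)}.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_{a+1}$ be distinct and pairwise nonadjacent, and put $P=\sum_{i<j}\pi(x_i,x_j)$. For $v\in V(G)$, let
\[ A(v)=\{i:v\in N(x_i)\},\qquad \omega(v)=(|A(v)|-1)_+,\qquad \Omega=\sum_v\omega(v). \]
The union of the sets $N[x_i]$ has at most $n=(a+1)r-s$ vertices. Thus $\Omega$ plus the total number of dummies in the $a+1$ links is at least $s$. We can therefore choose some number $s_0$ of these dummies, a set $W\subseteq V(G)$, and sets $I(u)\subseteq A(u)$ of size at least two for $u\in W$, such that
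\[ s_0+\sum_{u\in W}(|I(u)|-1)=s. \]
Let $O_i$ consist of the chosen dummies of $F_{x_i}$ and the vertices $u\in W$ with $i\in I(u)$. Then $|O_i|\le s$, so $\tau(x_i)\ge\tau(O_i)$. Write $\ell_i$ for the function $\ell$ on $O_i$. Each $u\in W$ has at most $\Delta-|I(u)|$ neighbors outside $\{x_1,\dots,x_{a+1}\}$, and only those neighbors can belong to the links.

Consider System I. For any vertex $v$, the sum of $Y_{x_i}(v)$ over $i\in A(v)$ is at most $1$ plus the contribution of $v$ to $\Delta P$. Indeed, the term with the largest index is at most $1$, and every other term appears in $\Delta P$. So for $u\in W$,
\[ \sum_{i\in I(u)}\ell_i(u)\ge|I(u)|D-(\Delta-|I(u)|)-\Delta P=(|I(u)|-1)\Delta-\Delta P. \]
Sum over $W$ and add the chosen dummies. As $|W|\le s$, the total is at least $s\Delta(1-P)$, which gives (A).

Consider System II. A neighbor $v$ of $u$ lies in at most $1+\omega(v)$ of the links, so
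\[ \sum_{i\in I(u)}\ell_i(u)\ge(|I(u)|-1)\Delta-\sum_{v\in N(u)}\omega(v)-\frac12\sum_{i\in I(u)}\nd_{O_i}(u). \]
In the last term, a chosen dummy contributes at most $\frac12$, and a non-neighbor $v\in W\setminus\{u\}$ of $u$ contributes at most $|I(v)|/2\le\omega(v)$. Since also $|I(u)|-1\le\omega(u)$, we get
\[ \sum_{i\in I(u)}\ell_i(u)\ge(|I(u)|-1)r-\Omega-\frac{s_0}2. \]
Again sum over $W$ and add the chosen dummies. As $|W|\le\min\{s-s_0,\Omega\}$, the total is at least $sr-|W|(\Omega+s_0/2)\ge sr-s\Omega$. Finally $\Omega\le rP$, which gives (A).
\end{proof}

\section{Weighting by Star Forests}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. Call a link $F$ \emph{heavy} if it is not complete and $w(F)\ge r/(r+b)$. A heavy link has $\frac12<w(F)<1$. We choose one of the two systems, depending only on $J$ and $r$, and prove two statements about it:
\begin{align}
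w(F)&\le1-\tau(O)&&\text{for every link $F$ and every $s$-set $O\subseteq V(F)$},\label{eq:B}\\
r(1-w(F_x))&>b\tau(x)+c(x)&&\text{whenever $F_x$ is heavy}.\label{eq:C}
\end{align}
A complete link has weight $1$, cost $0$ and, by \eqref{eq:B}, loss $0$, so it satisfies (C) with equality. Theorem~\ref{thm:local} therefore follows from \eqref{eq:B}, \eqref{eq:C} and Lemmas~\ref{lem:greedy} and~\ref{lem:overlap}. The cases are divided as follows.

\begin{center}
\begin{tabular}{lcc}
Forest $J$ & System & Lemma\\ \hline
one star & I & \ref{lem:one}\\
two stars, not a matching, with $r\ge14$ & I & \ref{lem:two}\\
two stars, not a matching, with $r\le13$ & II & \ref{lem:three}\\
at least three stars & II & \ref{lem:three}\\
two disjoint edges & II & \ref{lem:bowtie}
\end{tabular}
\end{center}

Throughout the section we work in one link $F=F_x$ and write $w=w(F)$.

\subsection{One star}

\begin{lem}\label{lem:one}
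If $J$ is a star, then \eqref{eq:B} and \eqref{eq:C} hold in System I for a suitable $Y$.
\end{lem}

\begin{proof}
Let $Y(y)=1$ if $\nd(y)<s$, and let $Y(y)=0$ otherwise. Since $s\le D$, every dummy has $Y=0$. A successful arrangement with $y$ at the center has $\nu=\nd(y)$, so
\[ w\le\theta:=\frac1\Delta\sum_{y\in V(F)}\Bigl(1-\frac{\nd(y)}s\Bigr)_+. \]
For any $s$-set $O$ we have $s-\nd(y)\le|O\cap N_F[y]|$. Summing over the vertices with $Y(y)=1$ gives
\[ s\Delta\theta\le\sum_{u\in O}Y(N_F[u])\le\sum_{u\in O}(\Delta-\ell(u))=s\Delta(1-\tau(O)). \]
This proves \eqref{eq:B}. Furthermore,
\[ s(1-\theta)=\frac1\Delta\sum_y\min\{\nd(y),s\}\ge c(x), \]
and so $r(1-w)\ge r(1-\theta)\ge b\tau(x)+c(x)$. If $F$ is not complete, choose $y$ with $\nd(y)\ge1$. If $\nd(y)\ge s$, then $s(1-\theta)>c(x)$. If $\nd(y)<s$, then $w<\theta$, because some arrangement with center $y$ is unsuccessful. This proves \eqref{eq:C}.
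\end{proof}

The estimates for $\theta$ used only $s\le D$. Applying Lemma~\ref{lem:greedy} to $\theta$ itself gives a tight bound on the common degrees of edges.

\begin{cor}
If $G$ is an $S_r$-free graph on $ar+b$ vertices with $2\le b<r$, then
\[ \sum_{xy\in E(G)}\bigl(|N(x)\cap N(y)|-b+2\bigr)_+\le a(r-b)\binom r2. \]
\end{cor}

\subsection{Two stars}

\begin{lem}\label{lem:two}
If $J$ has two components and is not a matching, and $r\ge14$, then \eqref{eq:B} and \eqref{eq:C} hold in System I for a suitable $Y$.
\end{lem}

\begin{proof}
Let the main star have $k\ge1$ leaves in $J^-$, and let the other star have $j$ leaves, so that $j\le k+1$. Regard the spare positions as belonging to the main star, which then has $K=k+R$ noncentral positions. We have $K+j=D-1\ge11$ and $K\ge j$, so $K\ge6$.

In an arrangement, call the main star \emph{good} if its $k$ leaves are adjacent to its center and $\nu<s$. Call the other star \emph{good} if its $j$ leaves are adjacent to its center. The \emph{partner} of a noncentral position is the center of its star, and the partner of a center is a fixed leaf of its star. Vertices inherit partners from their positions.

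For a noncentral position $p$, let $h_p(y)$ be the probability that the star of $p$ is good, given that $y$ is at its center and a specified neighbor of $y$ is at $p$. This does not depend on the neighbor specified. If $y$ has no neighbor, put $h_p(y)=0$. For the two central positions, put $h_p(y)=1$. Define
\[ Y(y)=\frac1\Delta\sum_ph_p(y),\qquad \mu(O)=\frac1s\sum_{u\in O}\frac{Y(N_F(u))}D. \]
For an $s$-set $O$ we then have
\begin{equation}\label{eq:taumu}
\Delta\tau(O)=D(1-\mu(O))+\kappa_O/s\le\Delta(1-\mu(O)).
\end{equation}

\medskip\noindent\textbf{Claim 1}: Every $s$-set $O$ satisfies $w\le(1-\kappa/D)\mu(O)$.\medskip

Let $\cA_u$ be the event that $u$ is adjacent to its partner and, if $u$ is not at a center, that its star is good. Conditioning on the position of $u$ and on its partner shows that $\Prob(\cA_u)=Y(N_F(u))/D$. Let $\cA'_u$ be the event that $\cA_u$ holds and the center of the star not containing $u$ is real. If $Z>0$, then $\cA'_u$ fails for at most $\nu$ vertices $u$. Hence $w\le\frac1s\sum_{u\in O}\Prob(\cA'_u)$.

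Now fix the position of $u$, its partner and a dummy. Exchanging this dummy with the vertex at the center of the star not containing $u$ preserves $\cA_u$. So, given $\cA_u$, the dummy is at least as likely to be at that center as at any other position, and it is there with probability at least $1/D$. These events are disjoint for different dummies. Thus $\Prob(\cA'_u)\le(1-\kappa/D)\Prob(\cA_u)$, which proves the claim.

\medskip

Claim 1 and \eqref{eq:taumu} give \eqref{eq:B}. From now on let $F$ be heavy. If $s=1$, then Claim 1 with $O=\{y\}$ shows that
\begin{equation}\label{eq:half}
\nd(y)<D/2\quad\text{for every }y,
\end{equation}
and in particular $\kappa=0$. If $s\ge2$, then $\mu(O)\ge w>1/s$. In both cases $D(\mu(O)-w)\ge\kappa\mu(O)\ge\kappa/s$, so \eqref{eq:taumu} gives $\Delta\tau(x)\le D(1-w)$. Since $r\Delta-bD=sD+r>(s+1)D$, inequality \eqref{eq:C} follows from the next claim.

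\medskip\noindent\textbf{Claim 2}: We have $\sum_yY(y)\nd(y)\le(s+1)D(1-w)$.\medskip

Fix $y$ and put $\delta=\nd(y)/D$. Then
\[ \frac{\Delta}{D}Y(y)\nd(y)=\sigma+\sigma'+2\delta, \]
where $\sigma$ and $\sigma'$ are the sums of $\delta h_p(y)$ over the noncentral positions of the main star and of the other star, respectively. Condition on $y$ being at the center of the main star. Let $\varphi$ be the number of non-neighbors of $y$ at its $k$ leaves, and put $\xi=\varphi+\nu$. Define
\[ f(y)=\E\bigl[\one_{\varphi\ge1}+\one_{\varphi=0}\min\{1,\nu/s\}\bigr]. \]
Let $\eta$ be the number of non-neighbors of $y$ at $j$ positions chosen uniformly from the $K$ noncentral positions of the main star. Then $\eta$ is distributed as the number of non-neighbors at the leaves of the other star when $y$ is at its center. Put $f'(y)=\Prob(\eta\ge1)$. The averages of $f$ and of $f'$ over $V(F)$ are both at most $1-w$. It thus suffices to bound $\sigma+\sigma'+2\delta$ by $sf(y)+f'(y)$ for all $y$, or by $(s+1)f(y)$ for all $y$.

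Placing a non-neighbor of $y$ at $p$, instead of a neighbor, leaves fewer non-neighbors for the other positions. So $\delta h_p(y)$ is at most the probability that $p$ holds a non-neighbor and that the star would be good if $p$ held a neighbor. Summing over $p$ gives
\begin{equation}\label{eq:switch}
\sigma\le\E\bigl[\nu\one_{\varphi=0,\,\nu\le s}+\one_{\varphi=1,\,\nu<s}\bigr],\qquad \sigma'\le\Prob(\eta=1)\le f'(y).
\end{equation}

\smallskip\noindent\emph{Case 1: $s\ge3$, or $s=2$ and $k\ge2$.}
By \eqref{eq:switch},
\[ sf(y)-\sigma\ge(s-1)\Prob(\varphi\ge1)+\Prob(\varphi\ge2)\ge2\delta. \]
For $s\ge3$ the last step uses $\Prob(\varphi\ge1)\ge\delta$, and for $s=2$ it uses $\E\min\{\varphi,2\}\ge2\delta$. Hence $\sigma+\sigma'+2\delta\le sf(y)+f'(y)$.

\smallskip\noindent\emph{Case 2: $s=2$ and $k=1$.}
Here $j\le2$ and $K\ge9$. The sum $\sigma'+2\delta$ is at most $3\delta=\E[3\xi/K]$ if $j=1$, and at most $\Prob(\eta=1)+\E\eta=2\Prob(\eta\ge1)$ if $j=2$. With \eqref{eq:switch}, this gives
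\[ \sigma+\sigma'+2\delta\le\E\bigl[\xi\one_{\xi\le2}+\min\{3,4\xi/K\}\bigr]\le3\,\E\min\{1,\xi/2\}\le3f(y). \]

\smallskip\noindent\emph{Case 3: $s=1$.}
Now $f(y)=\Prob(\xi\ge1)$. If $\sigma>0$, then $d=d_F(y)$ satisfies $K\le d\le D-1\le2K$, and
\[ \frac{\sigma}{\Prob(\xi=1)}=\frac{(d-1)_{K-1}}{(d)_{K-1}}=1-\frac{K-1}d\le\frac7{12}. \]
Therefore
\[ \sigma+\sigma'+2\delta\le\E\Bigl[\tfrac7{12}\one_{\xi=1}+\Prob(\eta=1\mid\xi)+2\xi/K\Bigr]. \]
The expression in brackets vanishes for $\xi=0$, and it is at most $\frac7{12}+1+\frac13<2$ for $\xi=1$. Suppose that $\xi\ge2$. If $j\ge2$, then $\one_{\eta=1}\le2(1-\eta/j)$, so $\Prob(\eta=1\mid\xi)\le2(1-\xi/K)$ and the expression is at most $2$. If $j=1$, then it equals $3\xi/(D-2)$, which is less than $2$ by \eqref{eq:half}. Hence $\sigma+\sigma'+2\delta\le2f(y)$.
\end{proof}

\subsection{Three or more stars, or small degree}

The remaining cases use System II. We first make some observations that hold for every $J$. Fix an $s$-set $O$. For $u\in O$ and $y\ne u$, put
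\[ \chi(u,y)=\begin{cases}1&\text{if }uy\in E(F),\\ \frac12&\text{if }uy\notin E(F)\text{ and }y\in O,\\ 0&\text{otherwise,}\end{cases}
\qquad \ell_u=\sum_{y\ne u}(1-\chi(u,y))=\nd(u)-\tfrac12\nd_O(u). \]
Then $\sum_{u\in O}\ell_u=\be(O)$. We have $\ell(u)=\ell_u$ for real $u$, and $\ell(u)=\ell_u+(s+3)/2$ for a dummy.

If $J$ is not a matching, define partners as in the proof of Lemma~\ref{lem:two}, again regarding the spare positions as part of the main star. If $J$ is a matching, the partner of a position in $J^-$ is its neighbor in $J^-$, and the partner of a spare position is another spare position chosen uniformly at random. Given an arrangement, let $X_u$ be the expected value of $\chi(u,y)$, where $y$ is the partner of $u$. In a random arrangement $y$ is uniform on $V(F)\setminus\{u\}$, so $\E X_u=1-\ell_u/D$.

If $J$ is a matching, let $\nu^*$ count the non-edges among the spare vertices that miss $O$. Otherwise put $\nu^*=0$. Every successful arrangement satisfies
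\begin{equation}\label{eq:ZX}
Z\le\frac1s\sum_{u\in O}X_u-\frac{\nu^*}M.
\end{equation}
Indeed, $X_u=1$ unless $u$ is spare. If $J$ is not a matching, then $\sum_{u\in O}(1-X_u)\le\nu$. If $J$ is a matching, then $\sum_{u\in O}(R-1)(1-X_u)=\nu-\nu^*$ and $M\le s(R-1)$.

\begin{lem}\label{lem:II}
In System II, \eqref{eq:B} holds for every $J$. Moreover, \eqref{eq:C} holds provided that
\begin{equation}\label{eq:star}
r^2(1-w)>\frac bs\,\be(O)+2\be
\end{equation}
for every heavy link and every $s$-set $O$ with $\be(O)>0$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:ZX} remains true when $X_u$ is replaced by $0$ for every dummy $u\in O$. To see this, note that a dummy is spare in a successful arrangement. If $J$ is not a matching, it contributes $1$ to $\nu$. If $J$ is a matching, its term in the sum for $\nu-\nu^*$ is at least $R-1-(s-1)/2=M/s$. Taking expectations gives
\[ w\le1-\frac1s\Bigl(\kappa_O+\sum_{u\in O\text{ real}}\frac{\ell_u}D\Bigr)\le1-\tau(O). \]

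Now let $F$ be heavy, and choose $O$ with $\tau(O)=\tau(x)$. As $F$ is not complete, $\tau(O)>0$, and so $\be(O)>0$. We have
\[ r\bigl(b\tau(x)+c(x)\bigr)=\frac bs\,\be(O)+2\be+\frac{b(s+3)}{2s}\kappa_O-D\kappa. \]
If $\kappa_O\ge1$, then $1/s\le\tau(O)\le1-w<1/2$, so $s\ge3$ and $b(s+3)/(2s)\le b\le D$. Thus the last two terms always have a nonpositive sum, and \eqref{eq:star} implies \eqref{eq:C}.
\end{proof}

\begin{lem}\label{lem:three}
Suppose that $J$ has at least three components, or that $J$ has two components, is not a matching, and $r\le13$. Then \eqref{eq:B} and \eqref{eq:C} hold in System II.
\end{lem}

\begin{proof}
Let $F$ be heavy and let $O$ be an $s$-set with $\be(O)>0$. We prove \eqref{eq:star}. Since $m\ge5$, we have $D\ge4$.

Choose $u\in O$ uniformly. In $F-u$, choose uniformly a vertex $y$, a pair $e_1$ and, if $D\ge12$, a second pair $e_2$, all disjoint. Let $\cE_1$ be the event that $e_1$ is an edge. If $D\ge12$, let $\cE_2$ be the event that $e_2$ is an edge or meets $O$. If $D\le11$, let $\cE_2$ be the certain event. Writing $\chi=\chi(u,y)$, we claim that
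\begin{equation}\label{eq:tests}
w\le\E\bigl[\chi\one_{\cE_1}\one_{\cE_2}\bigr].
\end{equation}

If $J$ is not a matching, apply \eqref{eq:ZX} and condition on the position of $u$. Take $y$ to be the partner of $u$, and take the required pairs to be the images of edges in distinct stars of $J^-$ other than the star of $u$. If $J$ is a matching, then $M\le\binom R2$, and \eqref{eq:ZX} gives
\[ Z\le\Bigl(\frac1s\sum_{u\in O}X_u\Bigr)\Bigl(1-\nu^*\Big/\binom R2\Bigr) \]
for successful arrangements. If $u$ is spare, take $e_1$ and $e_2$ from two edges of $J^-$. Otherwise take $e_1$ from an edge of $J^-$ that does not hold $u$, and take $e_2$ to be a random pair of spare vertices. The second factor above is then the conditional probability of $\cE_2$. In each case $y,e_1,e_2$ have the required distribution, which proves \eqref{eq:tests}.

Introduce the quantities
\[ L=\frac{\be(O)}s>0,\qquad \rho=\min\Bigl\{L,\frac{s-1}2\Bigr\},\qquad C=\be-\be(O),\qquad T=\be-L-\rho. \]
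Then $T-C=(s-1)L-\rho\ge0$ and $2\rho\le sL$. Also put
\[ \gamma_1=r^2\,\E[\chi(1-\one_{\cE_1})],\qquad \gamma_2=r^2\,\E[\chi\one_{\cE_1}(1-\one_{\cE_2})],\qquad \gamma=\gamma_1+\gamma_2. \]
By \eqref{eq:tests}, $1-w\ge L/D+\gamma/r^2$. Since $r^2/D-b=s+2+4/D$, it suffices to prove
\begin{equation}\label{eq:goal}
\gamma>2T+2\rho-(s+4/D)L.
\end{equation}

At least $\be-\ell_u-\min\{\ell_u,(s-1)/2\}$ non-edges miss $u$. Given $u$ and any pair that $y$ must avoid, the expectation of $\chi$ is at least $1-\ell_u/(D-2)$. The positive parts of these two expressions are nonincreasing convex functions of $\ell_u$, so their product is convex. Jensen's inequality gives
\begin{equation}\label{eq:gamma1}
\gamma_1\ge2\lambda T,\qquad\text{where }\lambda=\frac{r^2}{D(D-1)}\Bigl(1-\frac L{D-2}\Bigr).
\end{equation}
As $F$ is heavy, $L/D+\gamma/r^2\le b/(r+b)\le(D+1)/(2D+3)$. Rearranging,
\begin{equation}\label{eq:lambda}
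\lambda\ge\lambda_0+\frac{\gamma}{(D-1)(D-2)},\qquad\text{where }
\lambda_0=\frac{(D+2)^2(D^2-2D-6)}{D(D-1)(D-2)(2D+3)}>0.
\end{equation}
If $\lambda\ge1$, then \eqref{eq:goal} follows from \eqref{eq:gamma1} and $2\rho\le sL$. So assume that $\lambda<1$.

\smallskip\noindent\emph{Case 1: $D\le11$.}
From $\lambda<1$ we get
\[ L>\frac{(D-2)(5D+4)}{(D+2)^2}>1. \]
Hence $2\rho\le(s-1)L$, and it is enough to show that $2T-\gamma<(1+4/D)L$. By \eqref{eq:gamma1} and \eqref{eq:lambda},
\[ 2T-\gamma\le\gamma\,\frac{1-\lambda}\lambda\le(D-1)(D-2)\frac{(\lambda-\lambda_0)(1-\lambda)}{\lambda}\le(D-1)(D-2)\bigl(1-\sqrt{\lambda_0}\bigr)^2. \]
It remains to check that
\[ (D-1)\bigl(1-\sqrt{\lambda_0}\bigr)^2\le\frac{(D+4)(5D+4)}{D(D+2)^2}. \]
For $D=4,\dots,11$, the values of $\lambda_0$ are at least
\[ 0.27,\ 0.56,\ 0.64,\ 0.65,\ 0.65,\ 0.65,\ 0.64,\ 0.63. \]
So for $D\le5$ the left side is below $1$, while the right side exceeds $1$. For $6\le D\le11$ the left side is below $0.44$, while the right side exceeds $0.47$.

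\smallskip\noindent\emph{Case 2: $D\ge12$.}
The event $\cE_2$ fails exactly when $e_2$ is one of the $C$ non-edges that miss $O$. Thus $r^2\,\E[\chi(1-\one_{\cE_2})]\ge2\lambda C$. Given $u$, $y$ and $e_1$, the event $\cE_2$ fails with probability at most $C/\binom{D-3}2$. Therefore
\[ \gamma_2\ge2\lambda C-\frac{2C\gamma_1}{(D-3)(D-4)}. \]
We have $\lambda_0\ge\frac12$, as this is equivalent to $7D^3-15D^2-70D-48\ge0$. We also have $2(D-3)(D-4)\ge(D-1)(D-2)$. So \eqref{eq:lambda} gives $2\lambda\ge1+\gamma_1/((D-3)(D-4))$. Together with \eqref{eq:gamma1}, this yields
\[ \gamma\ge2\lambda(T-C)+2C\Bigl(2\lambda-\frac{\gamma_1}{(D-3)(D-4)}\Bigr)\ge T+C=2T-(s-1)L+\rho. \]
Since $\rho\le L$ and $L>0$, inequality \eqref{eq:goal} follows.
\end{proof}

\subsection{Two disjoint edges}

\begin{lem}\label{lem:bowtie}
If $J=2K_2$, then \eqref{eq:B} and \eqref{eq:C} hold in System II.
\end{lem}

\begin{proof}
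Here $r\ge5$, $1\le s\le r-4$ and $M=s(r-(s+7)/2)$. Let $F$ be heavy, so that $\be\ge1$ and $1-w\le b/(r+b)$. By Lemma~\ref{lem:II} it suffices to prove \eqref{eq:star}. For $r\ge6$ we prove the stronger inequality
\begin{equation}\label{eq:bow}
r^2(1-w)>\frac{r+s}s\,\be.
\end{equation}
Put $Q=\binom{r-1}2$ and $q=\binom{r-3}2$, and let $\Pi$ be the number of ordered pairs of disjoint non-edges. There are $q\be-\Pi$ pairs consisting of an edge and a disjoint non-edge, so
\begin{equation}\label{eq:exact}
1-w=\frac{\be}Q+\frac{q\be-\Pi}{QM},\qquad \Pi=\be(\be-1)-\sum_y\nd(y)(\nd(y)-1).
\end{equation}
In particular $1-w\ge\be/Q$ and $1-w\ge g(\be)$, where
\[ g(e)=\frac{e(M+q+1-e)}{QM}. \]

\smallskip\noindent\emph{Case 1: $r\ge7$.}
For $e>0$, consider the decreasing function
\[ \Gamma(e)=2QM\Bigl(\frac{r^2g(e)}e-\frac{r+s}s\Bigr)=2r^2(M+q+1-e)-\frac{2QM(r+s)}s. \]
It is enough to show that $\Gamma(\be)>0$. Put $e_0=s(r-s)/2\le r^2/8\le q+1$. Then
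\[ \Gamma(e_0)=r^2\bigl(s(r-7)+r^2-7r+14\bigr)-(r-1)(r-2)\Bigl(r-\frac{s+7}2\Bigr)(r+s). \]
This is a convex function of $s$. It equals $8-6r<0$ at $s=1$, and it equals $(r^3-r^2-44r+36)/2>0$ at $s=2$. Hence it is positive for all $s\ge2$.

Next we show that $\be<e_0$. If $s\ge2$, then
\[ g(e_0)>\frac{(r+s)(r-s)}{2r^2}\ge\frac{r-s}{2r-s}=\frac b{r+b}. \]
If $s=1$, then
\[ g(e_0)=\frac{r-1}{2r^2}\Bigl(r+1-\frac{6r-8}{(r-1)(r-2)(r-4)}\Bigr)>\frac{(r-1)(r+3/5)}{2r^2}>\frac{r-1}{2r-1}=\frac b{r+b}. \]
Also $g(q+1)=(q+1)/Q>b/(r+b)$, because $(q+1)/Q$ equals $7/15>6/13$ for $r=7$ and exceeds $1/2$ for $r\ge8$. By concavity, $g>b/(r+b)$ on $[e_0,q+1]$. The bound $1-w\ge\be/Q$ excludes $\be\ge q+1$. So $\be<e_0$.

If $s\ge2$, it follows that $\Gamma(\be)>\Gamma(e_0)>0$. If $s=1$, then $\be\le e_0-\frac12$, since $2e_0$ is an integer. In that case $\Gamma(\be)\ge r^2-6r+8>0$.

\smallskip\noindent\emph{Case 2: $r=6$.}
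Here $Q=10$, $q=3$ and $M=s+1$, and $1-w\le5/11$ forces $\be\le4$. On five vertices, $\Pi\le0,2,4,6$ for $\be=1,2,3,4$, respectively. By \eqref{eq:exact}, the corresponding lower bounds on $1-w$ are
\[ \tfrac14,\ \tfrac25,\ \tfrac{11}{20},\ \tfrac7{10}\quad\text{if }s=1,\qquad\qquad
\tfrac15,\ \tfrac13,\ \tfrac7{15},\ \tfrac35\quad\text{if }s=2. \]
Thus $\be\le2$, and \eqref{eq:bow} holds in each of the four remaining cases.

\smallskip\noindent\emph{Case 3: $r=5$.}
Here $s=1$, $b=4$, and $3w$ is the number of perfect matchings of $F$. Since $F$ is heavy, $w=2/3$ and the non-edges form a matching. Hence $\be(O)\le1$ and $\be\le2$, and \eqref{eq:star} follows from $25/3>8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:local}.

\section{Exact Generalized Tur\'an Numbers}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting a dominating vertex from $H$ leaves a graph with no isolated vertices. An edge-minimal spanning subgraph with no isolated vertices is a star forest $J$ on $m=t-1$ vertices. Thus $H$ contains the join $K_1\vee J$ as a spanning subgraph, and $\inj(H,G)\le\inj(K_1\vee J,G)$. Since $\inj(H,aK_r\cup K_b)=a(r)_t+b_t'$ with $b_t'=(b)_t$, the formula follows once we show that
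\begin{equation}\label{eq:forest}
\inj(K_1\vee J,G)\le a(r)_{m+1}+(b)_{m+1}
\end{equation}
for every star forest $J$ on $m$ vertices and every $S_r$-free graph $G$ on $ar+b$ vertices.

We use induction on $m$. The case $m=2$ is Chase's theorem for triangles. Let $m\ge3$. If $r\le m$, the left side of \eqref{eq:forest} is zero. If $b<m<r$, we add $m-b$ isolated vertices to $G$, which changes neither side. So we may assume that $m\le b<r$. We have $\inj(K_1\vee J,G)=\sum_x\inj(J,F_x)$.

Suppose that $J$ is not a matching. An embedding of $J^-$ in a link $F$ extends to $J$ in exactly $R-\nu=(b-m)+(s-\nu)$ ways. Hence
\[ \inj(J,F)=(b-m)\inj(J^-,F)+s(\Delta)_{m-1}w(F). \]
Sum over all links. The induction hypothesis and Theorem~\ref{thm:local} give
\[ \inj(K_1\vee J,G)\le(b-m)\bigl(a(r)_m+(b)_m\bigr)+sa(r)_m=a(r)_{m+1}+(b)_{m+1}. \]

Suppose that $J$ is a matching. An embedding of $J^-$ now extends in exactly $(R)_2-2\nu=(b-m+1)_2+2(M-\nu)$ ways. Hence
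\[ \inj(J,F)=(b-m+1)_2\inj(J^-,F)+2M(\Delta)_{m-2}w(F). \]
In the same way, using $(b-m+1)_2+2M=(r-m+1)_2$, we obtain
\[ \inj(K_1\vee J,G)\le(b-m+1)_2\bigl(a(r)_{m-1}+(b)_{m-1}\bigr)+2Ma(r)_{m-1}=a(r)_{m+1}+(b)_{m+1}. \]
This proves \eqref{eq:forest}.

It remains to find the extremal graphs when $r\ge t$. For $t=3$ they are given by Chase's theorem, so let $t\ge4$. If $G$ is extremal, then equality holds in \eqref{eq:forest}. It therefore holds in the application of Theorem~\ref{thm:local} above, after adding isolated vertices if $b<m$. If $a\ge1$, it follows that $G$ has a component $K_r$. Deleting this component leaves an extremal graph on $(a-1)r+b$ vertices. Repeating the argument, we find that $G=aK_r\cup G'$, where $G'$ has $b$ vertices and $\inj(H,G')=(b)_t$. This condition holds for every $G'$ if $b<t$, and only for $G'=K_b$ if $b\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
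Sufficiency is Theorem~\ref{thm:main}. For necessity, let $H$ have $t$ vertices.

If $H$ has no dominating vertex, take $n=t$ and $r=t-1$. Then $H$ is itself $S_r$-free. Since $H$ is connected, a disjoint union of cliques of order at most $r$ contains no copy of it.

If $H$ has a vertex $v$ of degree one, take $r>\binom t2+1$ and $n=2r-2$. Let $G$ consist of two copies of $K_{r-1}$ joined by a perfect matching, so that $G$ is $S_r$-free. We can embed $H$ inside either clique. We can also embed $H-v$ inside either clique and place $v$ across the matching. Therefore
\begin{align*}
\inj(H,G)-\inj(H,K_r\cup K_{r-2})&\ge2(r-1)_t+2(r-1)_{t-1}-(r)_t-(r-2)_t\\
&=\bigl(2(r-1)-t(t-1)\bigr)(r-2)_{t-2}>0.\qedhere
\end{align*}
\end{proof}

\section{Open Problems}\label{sec:open}

For graphs with a dominating vertex and a vertex of degree one, Theorem~\ref{thm:char} rules out the formula of Theorem~\ref{thm:main}, but we do not determine the exact value. Consider a triangle with a pendant edge. In a regular graph of given degree, its number of copies is proportional to the number of triangles. The problem is therefore related to maximizing triangles in regular graphs, which is studied in~\cite{CJK,CGLTY}.

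\begin{question}
What is the exact value of $\ex(n,H,S_r)$ when $H$ is a triangle with a pendant edge?
\end{question}

Our example for graphs without a dominating vertex uses a small value of $r$. The work of Lippner and Ortiz San Miguel~\cite{LO} suggests that more graphs behave like cliques when $r$ is large.

\begin{question}
For which connected graphs $H$ is $aK_r\cup K_b$ extremal for all $a\ge 0$ and $0\le b<r$, once $r$ is sufficiently large?
\end{question}

Finally, Kirsch and Nir~\cite{KN} also found the asymptotics of $\mex(m,H,S_r)$, in which the number $m$ of edges is fixed, for graphs $H$ with two dominating vertices. Chakraborti and Chen~\cite{CC} found the exact value for cliques. Our results do not address this version.

\begin{question}
Let $H$ have two dominating vertices, with $3\le|V(H)|\le r$. Does $\mex(m,H,S_r)$ always have an extremal graph with $\lfloor m/\binom r2\rfloor$ components isomorphic to $K_r$?
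\end{question}

\end{document}
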